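\documentclass{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ps}{\slashed{p}}
\newcommand{\Qb}{\bar Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{New type IIB F-terms at every order from sixteen derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct linearised superinvariants of type IIB supergravity which are
neither full superspace integrals nor maximally U(1)-violating. They exist at
every order in $\alpha'$ from $(\alpha')^7$ onwards, and their number grows
faster than any power of the order. This disproves the classification
conjectured by Wang and Yin. For a fixed number of fields, we show that there
are only finitely many F-terms.
\end{abstract}

\section{Higher-derivative invariants of the type IIB theory}

Supersymmetry groups the terms of the type IIB effective action into
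invariants. Those which are integrals over all 32 odd coordinates, the
D-terms, are easy to write down at the linearised level and are only weakly
constrained. The others, the F-terms, include the $R^4$, $D^4R^4$ and $D^6R^4$
interactions, whose coefficients are known exactly. A complete effective action
requires a complete list of F-terms.

Three lines of work bear on this list. The first extracts couplings from string
amplitudes. It was reviewed by Peeters, Vanhove and Westerberg~\cite{PVW}, who
display the eight-derivative $W^2(DF_5)^2$ terms and fix their last parameter
by linearised supersymmetry. The bosonic tree-level action at that order is now
known in full~\cite{HILW}, and its eleven-dimensional counterpart has been
shown to be unique~\cite{Sethi}. The second line starts from lower dimensions,
where superspace has many invariant subspaces. It has led to the conjectures of
Berkovits and Vafa on $R^4H^{4g-4}$ terms~\cite{BV} and to the protected
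$F^{2k}D^4R^4$ couplings of Bossard and Verschinin~\cite{BoV}, but not to a
classification in ten dimensions. The third line represents a linearised
invariant by its \emph{supervertex}, a contact amplitude which solves the
supersymmetry Ward identities. In the on-shell superspace of~\cite{CO,BO}, with
supercharges $Q$ and $\Qb$, there are three standard families at $n$ points,
\begin{equation}\label{e:standard}
\delta^{16}(Q)\,f(p_i\cdot p_j)\,,\qquad
f(p_i\cdot p_j)\,\Qb^{16}\prod_{i=1}^n\eta_i^8\,,\qquad
\delta^{16}(Q)\,\Qb^{16}\cP\,.
\end{equation}
Here $f$ and $\cP$ are Lorentz- and permutation-invariant polynomials. The
first two families are the maximally U(1)-violating vertices of
Boels~\cite{Boels}, and the third consists of the D-terms. Wang and Yin
conjectured that there are no other supervertices~\cite{WY1,WY2}.

Call a supervertex \emph{exotic} if it is not a linear combination of the
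vertices~\eqref{e:standard}. Writing $d$ for the number of derivatives, we
prove the following in this letter.
\begin{enumerate}
\item[(i)] At $d=16$ there is an exotic supervertex for every $n\ge5$.
\item[(ii)] For every even $d\ge16$ and every $n\ge2(d-8)$ there is an exotic
supervertex. For any $c<\pi/\sqrt{12}$ and all sufficiently large even $d$, at
least $e^{c\sqrt d}$ of them are linearly independent
modulo~\eqref{e:standard} at each such $n$.
\item[(iii)] For fixed $n$, the supervertices of all derivative orders span a
finite-dimensional space modulo D-terms.
\end{enumerate}
The vertices in (i) and (ii) are given in closed form. Statement (ii) is the
main result, and (iii) shows that the multiplicity in it has to grow with~$d$.

The closest earlier result is due to Green, Mafra and Schlotterer~\cite{GMS}.
They found in the genus-one amplitude a U(1)-conserving $D^6R^5$ interaction
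with no four-point ancestor. In hindsight this already points to the case $n=5$
of (i), for which we supply a formula and a proof. Like the conjecture itself,
all our statements concern linearised on-shell supersymmetry. They do not
affect the non-renormalisation arguments of~\cite{WY1,GW}, which use the
conjecture only for $d\le14$.

\section{A chiral combination of four legs}

An external leg carries a complex null momentum $p$ and an anticommuting Weyl
spinor $q$ with $\ps q=0$. In spinor-helicity variables
$q^\alpha=\zeta^\alpha_A\eta^A$ with $A=1,\dots,8$. The supercharge
$Q=\sum_iq_i$ acts by multiplication, while $\epsilon\Qb$ acts as the
derivation
\begin{equation}\label{e:susy}
\delta q_i=\ps_i\epsilon\,,\qquad \delta p_i=0\,.
\end{equation}
All supercharges anticommute when $P=\sum_ip_i$ vanishes.

Let $M$ be the algebra of functions of one leg which are polynomial in $q$ and
regular for all $p\neq0$. It contains every little-group invariant polynomial
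in $\zeta$ and $\eta$. We grade it by the \emph{degree} $a$ in $q$ and by the
\emph{weight} $w$ under $(p,q)\to(xp,xq)$, and write $M_w$ for the part of
weight $w$. The mass dimension is $w-a/2$. The operator $\Qb$ preserves the
weight and lowers the degree by one.

The Borel--Weil theorem on the quadric $p^2=0$ determines $M$. An $so(8)$
representation of highest weight $\mu$ in $\Lambda^a\mathbf 8$ contributes the
Lorentz representation $(w-a/2,\mu)$ if $w-a/2\ge\mu_1$, and nothing otherwise.
Thus $M$ consists of the linearised field strengths
\begin{equation}\label{e:fields}
\begin{array}{c|cccccccccc}
 &\tau&\lambda&G_3&\psi_{\mu\nu}&F_5&W&\bar\psi_{\mu\nu}&\bar G_3&\bar\lambda&\bar\tau\\\hline
a&0&1&2&3&4&4&5&6&7&8\\
w&0&1&2&3&3&4&4&4&4&4
\end{array}
\end{equation}
and their on-shell derivatives, each derivative adding one unit of weight. In
particular $M_0=\mathbb C$, and $M_1$ is spanned by $p$ and $q$. The highest
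degree in $M_2$ is two, attained by the three-form $q\gamma^{\mu\nu\rho}q$.

A supervertex is a Lorentz- and permutation-invariant element of
$M^{\otimes n}$, restricted to $P=0$, which is annihilated by $Q$ and $\Qb$.
Its mass dimension is $d$. We allow $\cP$ in~\eqref{e:standard} to be any
invariant element of $M^{\otimes n}$, which can only enlarge the class of
D-terms of~\cite{WY2}. If an invariant $\Omega$ obeys $\Qb\Omega=0$, then
$\delta^{16}(Q)\,\Omega$ is a supervertex. At generic momenta the sixteen
components of $Q$ are independent, so this vertex is zero precisely when
$\Omega$ vanishes on $P=Q=0$.

All our invariants are built from the polynomial
\begin{equation}\label{e:I}
I_{i;jkl}=\sum_{\pm}\Big[\tfrac16\,q_i\ps_j\ps_k\ps_lq_i
-2\,(p_i\cdot p_j)\,q_i\ps_kq_l-(p_i\cdot p_j)\,q_k\ps_iq_l\Big]\,,
\end{equation}
where $\sum_\pm$ is the signed sum over the six permutations of $j,k,l$. It has
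dimension four, degree two and weight five. Its first term is the three-form of
leg $i$ evaluated on $p_j,p_k,p_l$.

We claim that $\Qb I_{i;jkl}=0$, without use of momentum conservation. Our
conventions are $\{\gamma^\mu,\gamma^\nu\}=2\eta^{\mu\nu}$ and
$\chi\gamma^{\mu_1}\cdots\gamma^{\mu_s}\psi
=-\psi\gamma^{\mu_s}\cdots\gamma^{\mu_1}\chi$ for anticommuting spinors, and we
take $\epsilon$ anticommuting. Under the signed sum, the three terms vary into
\begin{equation}
\begin{aligned}
\delta\big(\tfrac16\,q_i\ps_j\ps_k\ps_lq_i\big)
 &\to\tfrac13\,\epsilon\ps_i\ps_j\ps_k\ps_lq_i
 \to2(p_i\cdot p_j)\,\epsilon\ps_k\ps_lq_i\,,\\
\delta\big({-2}(p_i\cdot p_j)\,q_i\ps_kq_l\big)
 &\to-2(p_i\cdot p_j)\big(\epsilon\ps_i\ps_kq_l+\epsilon\ps_k\ps_lq_i\big)\,,\\
\delta\big({-(p_i\cdot p_j)}\,q_k\ps_iq_l\big)
 &\to-2(p_i\cdot p_j)\,\epsilon\ps_k\ps_iq_l\,.
\end{aligned}
\end{equation}
In the first line we moved $\ps_i$ to the right and used $\ps_iq_i=0$. The
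total is $-4(p_i\cdot p_j)(p_i\cdot p_k)\,\epsilon q_l$. This is symmetric in
$j,k$ and drops out of the signed sum, which proves the claim.

It follows that
\begin{equation}\label{e:V16}
V=\delta^{16}(Q)\sum_{i,j,k,l}\big(I_{i;jkl}\big)^2
\end{equation}
is a supervertex with $d=16$ and degree $20$. For a D-term with $d=16$, $\cP$
has dimension zero. By~\eqref{e:fields} it is then built from $1$ and
$\eta_i^8$ alone, so its degree is a multiple of eight. The other two families
in~\eqref{e:standard} have degrees $16$ and $8n-16$. Hence $V$ is exotic as
soon as it is non-zero.

To show that $V\ne0$ it suffices to take $n=5$, since further legs can be
scaled to zero. The polynomial $I_{i;jkl}$ vanishes when two labels coincide
(for $i=j$ use $\ps_iq_i=0$ and $q_i\gamma^\mu q_i=0$). It is also linear in
each of the pairs $(p_j,q_j)$, $(p_k,q_k)$, $(p_l,q_l)$. On $P=Q=0$ and for
distinct labels it therefore depends, up to sign, only on $i$. Now let
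$p_5\to0$ along a generic null direction $\kappa$, keeping $q_5=q$ with
$\slashed\kappa q=0$. With $\gamma_{123}=\gamma_{\mu\nu\rho}p_1^\mu p_2^\nu
p_3^\rho$ we have $I_{5;123}=q\gamma_{123}q$. To find $I_{4;123}$,
use~\eqref{e:susy} to set $q_3=q_4=0$, which is possible because
$p_3\cdot p_4\ne0$. Then $q=-q_1-q_2$ and
\begin{equation}
I_{4;123}=-2(p_3\cdot p_4)\,q_1\ps_4q_2=2(p_1\cdot p_2)\,q_1\ps_3q_2
=-2\,q_1\gamma_{123}q_2=-q\gamma_{123}q\,.
\end{equation}
Legs $1,2,3$ give the same result up to sign, so the sum in~\eqref{e:V16} tends
to $120\,(q\gamma_{123}q)^2$.

In little-group variables $q\gamma_{123}q$ is a non-zero multiple of
$\eta\gamma_{yz}\eta$. Here $y,z$ is an orthonormal basis of the plane
orthogonal to $\kappa$ in the span of $p_1,p_2,p_3$. The antisymmetric
$8\times8$ matrix $\gamma_{yz}$ is invertible, so
$(\eta\gamma_{yz}\eta)^2\ne0$. This proves (i). The square has no four-form
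part and hence describes a graviton. At five points $V$ is thus a
U(1)-conserving vertex of type $D^6R^5$. We have not compared its components
with those of~\cite{GMS}.

\section{F-terms at all orders}

Counting degrees is no longer enough at high orders, where $\cP$ can contain
many field strengths. We use instead the idea that a full superspace integral
vanishes on a configuration which preserves a supercharge, familiar from
four-dimensional non-renormalisation theorems~\cite{dWKZ}. Our configurations
have momenta in a totally null plane, as in the holomorphic twist~\cite{CL},
together with a constant three-form. Before introducing them we must remove the
factor $\delta^{16}(Q)$ and the constraint $P=0$.

For $m\in M$ of positive weight, define the power sum
$\langle m\rangle=\sum_im(p_i,q_i)$. As for ordinary symmetric functions, every
permutation-invariant element of $M^{\otimes n}$ is a polynomial in power sums.
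Those of weight one are $P$ and $Q$. Let $\cS$ be the free supercommutative
algebra on $\bigoplus_{w\ge2}M_w$, that is, the algebra of formal polynomials
in the remaining power sums. It carries an action of $\Qb$. We claim that, for
$\Omega\in\cS$ of total weight $L\ge4$ and for $n\ge3\lfloor L/2\rfloor$,
\begin{equation}\label{e:reduce}
\delta^{16}(Q)\,\Omega\ \text{is an $n$-point D-term}
\quad\Longrightarrow\quad\Omega\in\Qb^{16}\cS\,.
\end{equation}

To prove this, take $\cP$ of weight $L$, write it in power sums and delete all
terms containing $P$ or $Q$. Such terms form an ideal preserved by $\Qb$. We
obtain $\cP'\in\cS$ such that $X=\Omega-\Qb^{16}\cP'$ vanishes on all $n$-point
configurations with $P=Q=0$. Take $h=\lfloor L/2\rfloor$ generic legs, subject
to no conservation law, and replace each leg $(p,q)$ by the three legs
\begin{equation}
(p,q)\,,\qquad(p,q)\,,\qquad(-2p,-2q)\,.
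\end{equation}
If $n>3h$, split off small multiples of one leg and let them tend to zero. The
result has $P=Q=0$. Its power sums of weight $w$ are $2+(-2)^w$ times those of
the $h$ original legs, and this factor is non-zero for $w\ge2$. After an
invertible rescaling of the generators, $X$ therefore vanishes in
$M^{\otimes h}$.

Each term of $X$ has at most $h$ factors. If $X\ne0$, let $b$ be the largest
number which occurs. The component of $X$ with positive weight on exactly the
first $b$ legs is the graded symmetrisation of its $b$-factor terms, which is
non-zero. Hence $X=0$, and~\eqref{e:reduce} follows.

We next need a test for membership of $\Qb^{16}\cS$. Choose a constant
three-form $G$ and, for each $w\ge2$, a finite set $S_w$ of non-zero null
momenta. Since $\cS$ is free, we can define an algebra homomorphism
$\xi:\cS\to\mathbb C$ by
\begin{equation}\label{e:xi}
\xi\langle m\rangle=\sum_{p\in S_w}m(p)\quad
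\text{for $m\in M_w$ of degree zero},\qquad
\xi\langle q\gamma^{\mu\nu\rho}q\rangle=G^{\mu\nu\rho}\,,
\end{equation}
and $\xi=0$ on generators of any other weight and degree. Let the momenta
depend polynomially on a parameter $t$ and remain non-zero at $t=0$. Suppose
that $b$ linearly independent constant spinors $\epsilon_1,\dots,\epsilon_b$
obey $\ps\epsilon_s=O(t)$ for every $p$ in every $S_w$. Then
\begin{equation}\label{e:test}
\xi\big(\Qb^{16}\cP\big)=O(t^b)\qquad\text{for all }\cP\in\cS\,.
\end{equation}

Indeed, $\Qb^{16}$ contains the factor
$(\epsilon_1\Qb)\cdots(\epsilon_b\Qb)$. By the Leibniz rule it is enough to
show that $b'\ge1$ of these derivations, applied to one generator
$\langle m\rangle$, give $O(t^{b'})$ under $\xi$. The result cannot be the
three-form, because $M_2$ has no element of degree above two. It survives $\xi$
only if $m$ has degree $b'$. In that case it is multilinear in $b'$ spinors
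$\ps\epsilon_s$, with coefficients regular in $p$, as required. Notice that no
condition on $G$ has arisen.

We can now construct the invariants. Put $[jkl]=\sum_iI_{i;jkl}$, and consider
\begin{equation}\label{e:families}
\begin{aligned}
A_r&=\textstyle\sum\,[jkl]^r\,,&&r=2,4,6,\dots,\\
B_r&=\textstyle\sum\,[jkl]^r\;p_j\cdot p_k\,,&&r=2,4,6,\dots,\\
C_r&=\textstyle\sum\,[jkl]^{r-3}[jku][jlv][kuv]\,,&&r=5,7,9,\dots,\\
E_r&=\textstyle\sum\,[jkl]^{r-2}[jku][jlu]\;p_j\cdot p_k\,,\qquad&&r=5,7,9,\dots,
\end{aligned}
\end{equation}
where every label runs independently over all legs. A label occurring $w$ times
produces a power sum of weight $w$, and the label $i$ inside each bracket
produces one of weight two. These expressions are thus elements of $\cS$. They
are annihilated by $\Qb$, so multiplication by $\delta^{16}(Q)$ turns them into
supervertices. These have $d=8+4r$ for $A_r,C_r$ and $d=10+4r$ for $B_r,E_r$.

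Their images under $\xi$ are simple if $S_2$ is orthogonal to all the $S_w$,
itself included. The last two terms of~\eqref{e:I} contain $p_i\cdot p_j$, so
in them neither $i$ nor $j$ can produce the three-form. Both labels are then
evaluated on momenta, with $p_i\in S_2$, and these terms vanish. The rule is
therefore to replace $[jkl]$ by $G(p_j,p_k,p_l)$ and to sum each label
occurring $w$ times over $S_w$.

Take a pure spinor $\epsilon$ with the chirality of the parameter
in~\eqref{e:susy}, and let $e_1,\dots,e_5$ span the totally null plane which
annihilates it. The vectors $e_1,e_2,e_3$ alone annihilate two independent
spinors of that chirality. Choose a null vector $\bar e$ with
$\bar e\cdot e_s=\delta_{s1}$, and set $e_2'=e_2+t\bar e$. This vector is null,
and $e_1\cdot e_2'=t$. Finally, choose $G$ so that its only non-zero components
along the $e_s$, up to antisymmetry, are
\begin{equation}
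G_{123}=G_{124}=G_{135}=G_{245}=1\,.
\end{equation}
With all unlisted sets empty, the rule gives
\begin{equation}\label{e:table}
\begin{array}{c|l|c|l}
\Omega&\text{momenta}&b&\xi(\Omega)\\\hline
A_r&S_r=\{e_1,e_2,e_3\}&1&6\\
B_r&S_{r+1}=\{e_1,e_2'\},\ S_r=\{e_3\}&2&2t+O(t^2)\\
C_r&S_{r-1}=\{e_1,e_2\},\ S_{r-2}=\{e_3\},\ S_2=\{e_4,e_5\}&1&1\\
E_r&S_{r+1}=\{e_1\},\ S_r=\{e_2'\},&2&-t+O(t^2)\\
 &S_{r-1}=\{e_3\},\ S_2=\{e_2+e_3\}&&
\end{array}
\end{equation}
For $C_r$ only the assignment $(j,k,l,u,v)=(e_1,\dots,e_5)$ contributes. In
each row $S_2$ has the required orthogonality and $\xi(\Omega)$ is not
$O(t^b)$. By~\eqref{e:test}, none of these elements lies in $\Qb^{16}\cS$.

The four families cover all even $d\ge16$ except $20$ and $22$. For these two
orders we take
\begin{equation}\label{e:low}
A_2\sum(p_j\cdot p_k)^2\,,\qquad
A_2\sum(p_j\cdot p_k)(p_k\cdot p_l)(p_l\cdot p_j)\,.
\end{equation}
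The second factors are the traces of the square and the cube of the matrix
$\langle p^\mu p^\nu\rangle$. They are non-zero polynomials in even generators,
so the products are non-zero. The products have degree four and consist of
seven and eight generators of weight two respectively. Since $\Qb$ preserves
the number of generators of each weight, a preimage under $\Qb^{16}$ would need
degree $20$ from at most eight elements of $M_2$. This is impossible.

Every $\Omega$ above has weight $L\le\frac54(d-8)$, so~\eqref{e:reduce} applies
for $n\ge2(d-8)$, and $\delta^{16}(Q)\,\Omega$ is not a D-term. If $\Omega$
contains $r$ brackets, the vertex has degree $16+2r$. This lies strictly
between $16$ and $8n-16$, so the first two families in~\eqref{e:standard}
cannot contribute to it. The vertex is therefore exotic.

It remains to count. Let $\Omega$ be one of $A_2,B_2,C_5,E_5$. Their orders
$d_0=16,18,28,30$ represent all even classes modulo eight, and their rows
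in~\eqref{e:table} use only the sets $S_w$ with $w\le6$. For each even $r\ge8$,
add the set $S_r=\{x_re_1,e_2,e_3\}$ with a free parameter $x_r\ne0$. This
preserves the orthogonality, the value of $b$ and $\xi(\Omega)$, and gives
\begin{equation}
\xi\big(\Omega\,A_{r_1}\cdots A_{r_s}\big)
=6^s\,x_{r_1}^{r_1}\cdots x_{r_s}^{r_s}\;\xi(\Omega)\,,\qquad
r_1,\dots,r_s\ge8\,.
\end{equation}
Different products give different monomials, so no non-trivial linear
combination of them satisfies~\eqref{e:test} for all $x_r$. The bounds on
weight and degree hold as before. At order $d=d_0+8N$ we thus obtain one
independent exotic vertex for each partition of $N$ into parts $r_i/2\ge4$.

For $N\ge4$, any partition of $N$ can be recovered from the numbers of its
parts equal to $1$, $2$ and $3$, together with the partition obtained by
merging those parts into the largest one. There are therefore at least
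$p(N)/(N+1)^3$ partitions with all parts at least four, where $p(N)$ is the
partition function. The Hardy--Ramanujan formula
$\log p(N)\sim\pi\sqrt{2N/3}$ now gives the bound stated in (ii).

\section{Fixed multiplicity and chiral superspace}

The situation is different when $n$ is held fixed. Drop Lorentz and permutation
invariance for the moment. Let $\mathcal V$ be the space of all solutions of
the Ward identities on $P=0$, and let $\mathcal D\subset\mathcal V$ be the
image of $\delta^{16}(Q)\,\Qb^{16}$. The fields~\eqref{e:fields} generate $M$
over the polynomials in $p$. Hence $\mathcal V/\mathcal D$ is a finitely
generated module over the polynomials in the momenta.

For $i\ne j$, the operator
$U=\eta_i^8\eta_j^8\,\partial_{\eta_i}^8\partial_{\eta_j}^8$ is, up to sign,
the projection onto degree eight on both legs, so it acts on $M^{\otimes n}$.
The supercharges annihilate any $V\in\mathcal V$. Their product therefore acts
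on $UV$ through its 32-fold graded commutator with $U$. This commutator removes
all the $\eta$'s and $\partial_\eta$'s. It leaves the square of the
$16\times16$ determinant $\det(\zeta_i,\zeta_j)$, and that determinant is a
non-zero multiple of $(p_i\cdot p_j)^4$~\cite{Boels}. Thus, with a non-zero
constant,
\begin{equation}
\delta^{16}(Q)\,\Qb^{16}(UV)=\text{const}\times(p_i\cdot p_j)^8\,V\,,
\end{equation}
and every $(p_i\cdot p_j)^8$ annihilates $\mathcal V/\mathcal D$.

By Hilbert's finiteness theorem, the Lorentz-invariant part of
$\mathcal V/\mathcal D$ is finitely generated over the invariant polynomials in
the momenta. These are generated by the $p_i\cdot p_j$ and by
$\varepsilon$-contractions, whose squares are Gram determinants. All the
generators act nilpotently, so the invariant part is finite-dimensional.
Finally, an invariant element of $\mathcal D$ is a D-term, since $\cP$ can be
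averaged over permutations and over the compact form of the Lorentz group. This
proves (iii).

We close with the superspace meaning of the new vertices. In position space $p$
and $q$ become the derivatives $\partial$ and $D$ acting on one of $n$ copies
of the linearised chiral superfield $\Phi$ of Howe and West~\cite{HW}, and
$\delta^{16}(Q)$ becomes $\int{\rm d}^{16}\theta$. The first family
in~\eqref{e:standard} uses only space-time derivatives, because $D\Phi$ is not
chiral. The combination~\eqref{e:I}, which begins with
\begin{equation}
(D\gamma^{\mu\nu\rho}D\Phi_i)\,
\partial_\mu\Phi_j\,\partial_\nu\Phi_k\,\partial_\rho\Phi_l\,,
\end{equation}
is chiral although it contains spinor derivatives. It is this possibility which
the list~\eqref{e:standard} misses.

The element $-1$ of ${\rm SL}(2,\mathbb Z)$ reverses the sign of $I_{i;jkl}$.
The vertices with an even number of brackets, which include all the $A_r$ and
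$B_r$, therefore respect this symmetry of the string. We have not computed
their string coefficients. Nor have we shown that they extend to non-linear
invariants, which is not automatic because curved type IIB superspace has no
chiral measure~\cite{dHSS}. Both questions remain open.

\end{document}
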